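\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\ttau}{\widetilde{\tau}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\JH}{\mathsf{JH}}
\newcommand{\aux}{\mathrm{aux}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Symmetric quiver varieties and triangular matrices}
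\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Okounkov, Zhou and Zhou showed that a symmetric quiver variety is a flat family of symplectic singularities, simultaneously resolved by Nakajima varieties, and that its affinization morphism is small. We give a short and elementary proof of their theorem. Smallness is obtained first, by counting pairs of block triangular matrices. It then yields the irreducibility of the fibers, so no structure theory of Nakajima varieties or of symplectic resolutions is needed.
\end{abstract}

\maketitle

\section{Introduction}

The stable envelopes of Maulik and Okounkov \cite{MO} have been extended from Nakajima varieties \cite{Nak} to symmetric quiver varieties with potentials in \cite{COZZ1}. The geometry of these varieties is described by the following result of Cao, Okounkov, Zhou and Zhou \cite[Thm.~1.1]{COZZ}. Its last part is applied to quantum cohomology in \cite{COZZ2}.

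\begin{Theorem}\label{main thm}
Let $X=\cM_\theta(Q,\bv,\bd)$ be a symmetric quiver variety and $Y=\cM_0(Q,\bv,\bd)$.
\begin{enumerate}
\item There are an affine space $\cH=\prod_e\bC^{n_e}$, with quotient map $p$ by $\Gamma=\prod_e\mathfrak S_{n_e}$, and a commutative square
\begin{equation}\label{square}
\xymatrix{
\tX \ar[r]^{\ttau} \ar[d]_{\pi_X} & \cH \ar[d]^{p}\\
X \ar[r]^-{\tau} & \cH/\Gamma
}
\end{equation}
with the following properties:
\begin{itemize}
\item $\tX$ is a universally deformed Nakajima variety times a vector space;
\item $\pi_X$ is proper and generically finite, $\ttau$ is smooth, and $\tau$ is flat;
\item for every $h\in\cH$, the fiber $\ttau^{-1}(h)$ is a Nakajima variety, the scheme $\tau^{-1}(p(h))$ is an irreducible normal variety with symplectic singularities, and $\pi_X$ makes the former a symplectic resolution of the latter.
\end{itemize}
\item For some nonempty $\Gamma$-invariant affine open subset $\cH^\circ\subseteq\cH$, the square \eqref{square} is Cartesian over $\cH^\circ/\Gamma$, and $\tau$ is smooth and affine over $\cH^\circ/\Gamma$.
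\item The natural morphism $X\to Y$ is proper and birational, and it identifies $Y$ with $\Spec\Gamma(X,\mathcal O_X)$. Every irreducible component of $X\times_YX$ other than the diagonal has dimension less than $\dim X$.
\end{enumerate}
\end{Theorem}

In \cite{COZZ}, part (1) is proved first. It rests on the simultaneous resolution theorem for the adjoint quotient \cite{Slo} and on Crawley-Boevey's theorem that Nakajima varieties are connected \cite{CB1}. Part (2) uses Chevalley's affineness theorem. Part (3) is then deduced from (1) and (2) by a degeneration to the central fiber, together with Kaledin's semismallness theorem \cite{Kal} and the quantization theorem \cite{HL}.

The proof in this paper runs in the opposite order and uses none of these five theorems. Part (3) is a single dimension count. Two representations with the same composition factors are two block triangular matrices with a common diagonal. For a symmetric quiver, such a pair has exactly as many entries as one full matrix, while the group acting on pairs is larger (Lemma \ref{lem count}). By (3), the fibers of $X\to Y$ are connected, and this replaces Crawley-Boevey's theorem (Lemma \ref{lem irreducible}). The theory of the adjoint quotient is replaced by a remark on matrices of corank one (Lemma \ref{lem flags}).

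Several ingredients come from earlier work. The square \eqref{square}, the auxiliary quiver with its stability condition, and the final appeal to Serre's criterion are those of \cite{COZZ}. Encoding a matrix by a type $A$ leg goes back to \cite{KP,Nak,CB2}. Legs and generic eigenvalues were applied to symmetric quivers by Hausel, Letellier and Rodriguez-Villegas \cite{HLRV}. Induction on the first line of a flag is classical \cite{Sp}, and so is comparing fibers by a scaling action; see Nakajima's appendix to \cite{CBV}.

The closest precedent for Lemma \ref{lem count} is Reineke's smallness theorem \cite[\S 4]{Re}, which builds on \cite{MR}; see also \cite[\S 7.2]{BDIKP}. We take from it the observation that symmetry halves the number of off-diagonal entries. Reineke estimates Luna strata and fibers separately, through local quivers, and in our situation his theorem assumes that a simple representation exists. Counting pairs avoids the local analysis and proves this existence as well.

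Definitions and the standard facts we use are collected in \S\ref{sect def}, and the theorem is proved in \S\ref{sect proof}.

\section{Definitions and standard facts}\label{sect def}

Schemes are of finite type over $\bC$, and points are closed points. Let $Q$ be a quiver with set of nodes $Q_0$, and let $\bv,\bd\in\mathbb N^{Q_0}$. We discard the nodes with $\bv_i=0$. Following \cite{CB1}, we encode the framing by a quiver $Q_\bullet$ with one more node $\infty$, joined to each $i\in Q_0$ by $\bd_i$ arrows in each direction. Put
$$V_i=\bC^{\bv_i},\qquad V_\infty=\bC,\qquad V=\bigoplus_{i\in Q_0\sqcup\{\infty\}}V_i,\qquad R=\bigoplus_{(a\colon i\to j)\in Q_\bullet}\operatorname{Hom}(V_i,V_j).$$
The group $G_\bullet$ of graded automorphisms of $V$ acts on $R$. It is the product of the \textit{gauge group} $G=\prod_{i\in Q_0}\GL(V_i)$ and the scalars, which act trivially.

Let $\theta\in\mathbb Q^{Q_0}$, which we always rescale to be integral. For a graded subspace $S\subseteq V$, put $\theta(S)=\sum_i\theta_i\dim S_i$, where $\theta_\infty$ is determined by $\theta(V)=0$. A point of $R$ is \textit{semistable} (resp.~\textit{stable}) if $\theta(S)\leqslant0$ (resp.~$\theta(S)<0$) for all subrepresentations $S\neq0,V$.

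We use the basic facts on quiver moduli from \cite{Ki,LP}. The points of $Y=\cM_0(Q,\bv,\bd)=\Spec\bC[R]^G$ are the classes of semisimple representations, and $R\to Y$ takes a representation to the sum of its composition factors. The induced map $\JH\colon R/\!\!/_\theta G\to Y$ is projective. The stable locus $R^s$ is open, its points have only scalar automorphisms, and it is a principal $G$-bundle over an open subset of $R/\!\!/_\theta G$. Simple representations are the $0$-stable ones, and they are stable for every $\theta$. Hence
\begin{equation}\label{simple locus}
\JH\text{ is an isomorphism over the open set of simple representations in }Y.
\end{equation}

\begin{Definition}
Suppose that $Q$ has as many arrows $i\to j$ as $j\to i$ for all $i,j$, and that $R^{ss}=R^s\neq\emptyset$. Then $X=\cM_\theta(Q,\bv,\bd)=R^s/G$ is called a \textit{symmetric quiver variety}. It is smooth and irreducible of dimension $\dim R-\dim G$.
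\end{Definition}

For symmetric $Q$, fix any partition $\cA\sqcup\cA^*\sqcup\cE$ of the arrows of $Q_\bullet$ such that $\cE$ consists of loops, $\cA$ contains the arrows leaving $\infty$, and there is a bijection $\cA\to\cA^*$, $a\mapsto a^*$, reversing directions. For a node $i$ of $Q_\bullet$ and $x\in R$, put
$$\mu_i(x)=\sum_{a\in\cA\text{ entering }i}x_ax_{a^*}-\sum_{a\in\cA\text{ leaving }i}x_{a^*}x_a .$$

\begin{Definition}\label{def nak}
Consider a symmetric quiver with $\cE=\emptyset$, so that $R$ is symplectic with moment map $\mu=(\mu_i)_{i\in Q_0}$. Let $\fZ=\bC^{Q_0}$ be the center of $\operatorname{Lie}G$, and suppose that the semistable points of $\mu^{-1}(\fZ)$ are stable. Then $\tN=\mu^{-1}(\fZ)^s/G$ is the \textit{universally deformed Nakajima variety}, and the fibers of $\tN\to\fZ$ are the \textit{Nakajima varieties}.
\end{Definition}

A moment map is a submersion wherever the action is free. Thus $\tN\to\fZ$ is smooth, and its fibers are symplectic by Hamiltonian reduction \cite[\S4.1]{Gin}. We need nothing else about Nakajima varieties.

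A normal variety has \textit{symplectic singularities} \cite{Be} if its smooth locus carries a symplectic form whose pullback to a resolution extends to a regular two-form. The resolution is \textit{symplectic} if this extension is nondegenerate.

Finally, we use three textbook results \cite[III.11.4 and its proof, Ex.~III.10.9, II.8.23]{Ha}.
\begin{itemize}
\item \textit{Zariski's main theorem.} A projective birational morphism $f$ of irreducible varieties with normal target satisfies $f_*\mathcal O=\mathcal O$ and has nonempty connected fibers.
\item \textit{Flatness criterion.} A morphism $M\to M'$ of smooth irreducible varieties is flat if all its fibers have dimension $\dim M-\dim M'$.
\item \textit{Serre's criterion.} A local complete intersection in a smooth variety is normal, and in particular reduced, if it is smooth outside a closed subset of codimension at least two.
\end{itemize}

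\section{Proof of Theorem \ref{main thm}}\label{sect proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Part (3) is Proposition \ref{prop small}, and part (2) is Proposition \ref{prop generic}. The square is constructed in \S\ref{sect flags}, and its properties listed in (1) are proved in Propositions \ref{prop nak} and \ref{prop fibers}.
\end{proof}

\subsection{Pairs of triangular matrices and smallness}

\begin{Lemma}\label{lem count}
The pairs $(x,x')\in X\times_YX$ for which $x$ has $m$ composition factors lie in a closed subset of dimension at most $\dim X-(m-1)$.
\end{Lemma}

\begin{proof}
Fix a graded decomposition $V=V^1\oplus\dots\oplus V^m$ with nonzero summands, and two total orders on $\{1,\dots,m\}$. Call a pair of block matrices \textit{triangular} if its first member is block upper triangular for the first order, and its second member is so for the second order. Define
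\begin{align*}
W&=\{(x,x')\in R\times R\text{ triangular}: x'_{kk}=x_{kk}\text{ for all }k\},\\
P&=\{(g,g')\in G_\bullet\times G_\bullet\text{ triangular}: g'_{kk}\in\bC^*\cdot g_{kk}\text{ for all }k\}.
\end{align*}
Since $Q_\bullet$ is symmetric, the $(k,l)$ and $(l,k)$ blocks of $R$ have the same dimension. So each member of a pair in $W$ contributes half of the off-diagonal dimension of $R$, and $\dim W=\dim R$. The same count for $G_\bullet$, with $m$ additional scalars, gives $\dim P=\dim G_\bullet+m=\dim G+m+1$.

The group $P$ acts on $W^s=W\cap(R^s\times R^s)$, and every stabilizer is the group $\bC^*\times\bC^*$ of pairs of scalars. The map $W^s\to X\times X$ is constant on orbits, so its image has dimension at most
$$\dim R-(\dim G+m-1)=\dim X-(m-1).$$

If $(x,x')$ is as in the statement, then $x$ and $x'$ have the same composition factors up to order. Bases adapted to two composition series therefore place $(x,x')$ in one of these images. There are finitely many images, as each depends only on the two orders and the dimension vectors of the $V^k$.
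\end{proof}

\begin{Proposition}\label{prop small}
Theorem \ref{main thm}(3) holds, and the fibers of $\JH\colon X\to Y$ are nonempty and connected.
\end{Proposition}

\begin{proof}
The pairs with $m=1$ lie on the diagonal $\Delta_X$. By Lemma \ref{lem count}, all other pairs lie in a closed subset of dimension less than $\dim X$. This proves the assertion on components. That subset cannot contain $\Delta_X$, so a simple representation exists, and the projective morphism $\JH$ is birational by \eqref{simple locus}. Since $\bC[R]^G$ is a normal domain, Zariski's main theorem gives the rest.
\end{proof}

\subsection{Invariant flags}\label{sect flags}

We say that a morphism has \textit{property} $(*)$ if it is proper, has nonempty connected fibers, and is an isomorphism over a neighborhood of every point whose preimage is a single point. Under a proper map with nonempty connected fibers, the preimage of a connected closed set is connected. It follows that $(*)$ is preserved by composition. It is also preserved by base change.

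\begin{Lemma}\label{lem flags}
Let $\xi$ be an endomorphism of a rank $n$ vector bundle $\mathcal V$ on a scheme $M$, and let $h_1,\dots,h_n$ be functions on $M$ with $\det(z-\xi)=\prod_k(z-h_k)$. Let $\widetilde M\to M$ be the scheme of complete flags $0=F_0\subset\dots\subset F_n=\mathcal V$ such that
\begin{equation}\label{flag cond}
(\xi-h_k)F_k\subseteq F_{k-1}\qquad(1\leqslant k\leqslant n).
\end{equation}
Then $\widetilde M\to M$ has property $(*)$.
\end{Lemma}

\begin{proof}
Let $M_1\subseteq\mathbb P(\mathcal V)$ be the closed subscheme of lines $F_1$ killed by $\varphi=\xi-h_1$. As $\det\varphi=0$, the fibers of $M_1\to M$ are nonempty projective spaces. Suppose the fiber over $s$ is a point, so that $\varphi(s)$ has corank one. Near $s$, row and column operations bring $\varphi$ to the form $\operatorname{diag}(1,\dots,1,c)$, and $c=0$ because $\det\varphi=0$. Hence $M_1\to M$ is an isomorphism near $s$, and it has property $(*)$.

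On $M_1$, cancelling the monic polynomial $z-h_1$ shows that $\mathcal V/F_1$ and $h_2,\dots,h_n$ satisfy the hypothesis of the lemma. Their scheme of flags is $\widetilde M$, and we conclude by induction on $n$.
\end{proof}

We now construct \eqref{square}. Put $\cE^+=\cE\sqcup Q_0$. Each $e\in\cE^+$ sits at a node $i(e)\in Q_0$, and we set $n_e=\bv_{i(e)}$. For $x\in R$, define $\xi_e=\xi_e(x)\in\operatorname{End}V_{i(e)}$ as follows. If $e\in\cE$, then $\xi_e=x_e$. The one remaining $\xi_e$ at each node is determined by
\begin{equation}\label{def xi}
\mu_i+\sum_{e\in\cE^+,\ i(e)=i}\xi_e=0\qquad(i\in Q_0).
\end{equation}
Each $\xi_e$ is a linear combination of paths in $Q_\bullet$, so it acts on every subquotient of $x$.

Let $\cH=\prod_{e\in\cE^+}\bC^{n_e}$, with coordinates $h_{e,k}$, and let $\Gamma=\prod_{e\in\cE^+}\mathfrak S_{n_e}$. The characteristic polynomials of the $\xi_e$ define maps from $R$, $Y$ and $X$ to the affine space $\cH/\Gamma$, all denoted by $\tau$. Define the scheme
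$$\tX=\big\{(x,h,F): x\in R^s,\ h\in\cH,\ F_e\text{ is a complete flag in }V_{i(e)}\text{ satisfying \eqref{flag cond} for }(\xi_e,h_e),\ e\in\cE^+\big\}/G,$$
and let $\pi_X$ and $\ttau$ be the projections to $X$ and $\cH$. The square \eqref{square} commutes, because \eqref{flag cond} determines the characteristic polynomial. The spaces $V_{i(e)}$ descend to vector bundles on $X$ with endomorphisms $\xi_e$. Applying Lemma \ref{lem flags} once for each $e$, we see that
\begin{equation}\label{star}
(\pi_X,\ttau)\colon\tX\to X\times_{\cH/\Gamma}\cH\quad\text{has property }(*).
\end{equation}

\subsection{Generic eigenvalues}

Let $f\in\bC[\cH]^\Gamma$ be the product of all differences $h_{e,k}-h_{e,l}$ with $k\neq l$ and of the sums of all nonempty subsets of the coordinates. Put $\cH^\circ=\{f\neq0\}$, and write $\tX^\circ,X^\circ,Y^\circ$ for the preimages of $\cH^\circ/\Gamma$.

\begin{Proposition}\label{prop generic}
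Theorem \ref{main thm}(2) holds for $\cH^\circ$, and $\pi_X\colon\tX^\circ\to X^\circ$ is finite \'etale.
\end{Proposition}

\begin{proof}
For $h\in\cH^\circ$, each $\xi_e$ has distinct eigenvalues, so $F_{e,k}$ must be the sum of its first $k$ eigenlines. By \eqref{star}, the square is Cartesian over $\cH^\circ/\Gamma$. Since $\Gamma$ acts freely on $\cH^\circ$, both $p$ and $\pi_X$ are finite \'etale covers there. Smoothness of $\tau$ on $X^\circ$ thus follows from that of $\ttau$, which is proved independently in Proposition \ref{prop nak}.

Suppose that $x\in R$ is not simple and $\tau(x)=p(h)$. Since $\dim V_\infty=1$, some composition factor $S$ of $x$ has $S_\infty=0$. The traces of the $\mu_i$ on $S$ add up to zero, so \eqref{def xi} gives $\sum_e\tr(\xi_e|_S)=0$. The left side is the sum of a nonempty subset of the coordinates of $h$, whence $h\notin\cH^\circ$. Therefore $Y^\circ$ consists of simple representations, and $X^\circ\cong Y^\circ$ by \eqref{simple locus}. As $Y^\circ$ and $\cH^\circ/\Gamma$ are affine, so is the morphism $\tau|_{X^\circ}$.
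\end{proof}

\subsection{Flags as legs of a quiver}

Let $Q^\aux$ be obtained from $Q$ by deleting the loops in $\cE$ and attaching, for each $e\in\cE^+$, an unframed leg
$$\xymatrix{
U_1\ar@<.5ex>[r]^{C_2} & U_2\ar@<.5ex>[l]^{D_2}\ar@<.5ex>[r] & \cdots\ar@<.5ex>[l]\ar@<.5ex>[r] & U_{n-1}\ar@<.5ex>[l]\ar@<.5ex>[r]^-{C_n} & U_n=V_{i(e)}\ar@<.5ex>[l]^-{D_n}
}\qquad(n=n_e,\ \dim U_k=k).$$
We omit $e$ when discussing a single leg. We set $C_k^*=D_k$, $U_0=0$ and $C_1=D_1=0$. Let $\mu^\aux$, $\fZ^\aux$ and $G^\aux$ be the moment map, center and gauge group of $Q^\aux$. Let $\ell$ be the sum of the dimensions at the new nodes. Let $\theta^\aux$ equal $(\ell+1)\theta$ on $Q_0$ and $1$ at the new nodes. Define a surjective linear map $\lambda\colon\cH\to\fZ^\aux$ by
$$\lambda(h)_{e,k}=h_{e,k+1}-h_{e,k}\quad(1\leqslant k<n_e),\qquad\lambda(h)_i=-\sum_{i(e)=i}h_{e,n_e}\quad(i\in Q_0).$$

\begin{Proposition}\label{prop nak}
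The pair $(Q^\aux,\theta^\aux)$ defines a universally deformed Nakajima variety $\tN$, and $\tX\cong\tN\times_{\fZ^\aux}\cH$ over $\cH$. In particular $\tX\cong\tN\times\ker\lambda$, the map $\ttau$ is smooth, and its fibers are Nakajima varieties.
\end{Proposition}

\begin{proof}
Consider the pairs $(y,h)$ with $\mu^\aux(y)=\lambda(h)$. In terms of $\eta_k=C_kD_k+h_k\in\operatorname{End}U_k$, this equation reads
\begin{equation}\label{leg eq}
\eta_{k-1}=D_kC_k+h_k\quad(2\leqslant k\leqslant n),\qquad\mu_i+\sum_{i(e)=i}\eta_{e,n_e}=0\quad(i\in Q_0).
\end{equation}
The first relation gives $\eta_kC_k=C_k\eta_{k-1}$. By the second, there is a unique $x\in R$ which agrees with $y$ on $\cA\sqcup\cA^*$ and has $\xi_e(x)=\eta_{e,n_e}$ for all $e$.

\textit{Stability.} A subrepresentation $T$ of $y$ restricts to a subrepresentation $T\cap V$ of $x$. If $\ell(T)$ denotes the total dimension of $T$ at the new nodes, then
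$$\theta^\aux(T)=(\ell+1)\,\theta(T\cap V)+\big[\ell(T)-\ell\dim T_\infty\big],$$
and the term in brackets has absolute value at most $\ell$. Conversely, every subrepresentation $S$ of $x$ extends to a subrepresentation $\widehat S$ of $y$, given on each leg by $\widehat S_n=S_{i(e)}$ and $\widehat S_{k-1}=C_k^{-1}(\widehat S_k)$. Indeed, $\widehat S_k$ is $\eta_k$-invariant by descending induction, so $C_kD_k\widehat S_k\subseteq\widehat S_k$, that is, $D_k\widehat S_k\subseteq\widehat S_{k-1}$. We claim that
$$y\text{ is semistable}\ \Longrightarrow\ x\text{ is stable and all }C_k\text{ are injective}\ \Longrightarrow\ y\text{ is stable}.$$

Let $y$ be semistable. For $S=0$ we have $\ell(\widehat S)=\theta^\aux(\widehat S)\leqslant0$, so all $C_k$ are injective. If $\theta(S)\geqslant1$ for some $S$, then $\theta^\aux(\widehat S)\geqslant1$, which is impossible. So $x\in R^{ss}=R^s$.

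For the second implication, let $T$ be a nonzero proper subrepresentation of $y$. By injectivity, $T\cap V\neq0$. If $T\cap V=V$, then $\theta^\aux(T)=\ell(T)-\ell<0$. Otherwise $\theta(T\cap V)\leqslant-1$, and again $\theta^\aux(T)<0$. This proves the claim. As $\lambda$ is surjective, the hypothesis of Definition \ref{def nak} holds, and the stable pairs $(y,h)$ modulo $G^\aux$ form $\tN\times_{\fZ^\aux}\cH$.

\textit{Flags.} For a stable pair, $C_n\cdots C_{k+1}$ identifies $U_k$ with a subspace $F_k\subseteq V_{i(e)}$ and $\eta_k$ with $\xi_e|_{F_k}$. The identity $\eta_k-h_k=C_kD_k$ then gives \eqref{flag cond}. Conversely, take $(x,h,F)$ as in the definition of $\tX$, together with isomorphisms $U_k\cong F_k$ for $k<n$. Let $C_k$ be the inclusion and let $D_k=(\xi_e-h_k)|_{F_k}$. This solves \eqref{leg eq}, and the solution is stable by the claim. The two constructions are mutually inverse and make sense over any base scheme. Dividing by the groups $\GL(U_k)$, $k<n$, forgets the isomorphisms, and dividing further by $G$ gives $\tX$.
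\end{proof}

\subsection{The fibers}

Fix $h\in\cH$. Write $\tX_h=\ttau^{-1}(h)$ and $X_h=\tau^{-1}(p(h))$ for the scheme-theoretic fibers.

\begin{Lemma}\label{lem irreducible}
$\tX_h$ is nonempty and irreducible.
\end{Lemma}

\begin{proof}
Let $t\in\bC^*$ act on $R\times\cH$ by scaling $\cH$ and the arrows in $\cA^*\sqcup\cE$. This multiplies every $\xi_e$ by $t$ and does not change subrepresentations, so it induces an action on $\tX$.

Let $L=\bC h\subseteq\cH$. Letting $t\to0$ joins each point of $R\times_{\cH/\Gamma}L$ to the linear subspace where all the scaled coordinates vanish. So $R\times_{\cH/\Gamma}L$ is nonempty and connected, and so is its image $Y\times_{\cH/\Gamma}L$. By \eqref{star} and Proposition \ref{prop small}, both maps
$$\ttau^{-1}(L)\longrightarrow X\times_{\cH/\Gamma}L\longrightarrow Y\times_{\cH/\Gamma}L$$
are proper with nonempty connected fibers. Thus $\ttau^{-1}(L)$ is nonempty and connected. It is smooth over $L$, hence irreducible, and it dominates $L$. This settles the case $h=0$. If $h\neq0$, the action identifies the nonempty open subset $\ttau^{-1}(L\setminus\{0\})$ with $\bC^*\times\tX_h$, and the lemma follows.
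\end{proof}

\begin{Proposition}\label{prop fibers}
The map $\pi_X$ is proper and generically finite, and $\tau$ is flat. The fiber $X_h$ is an irreducible normal variety with symplectic singularities, and the restriction $\pi_h\colon\tX_h\to X_h$ of $\pi_X$ is a symplectic resolution.
\end{Proposition}

\begin{proof}
The map $\pi_X$ is proper by \eqref{star}, as $p$ is finite. The smooth map $\ttau$ is open, so $\tX^\circ$ is dense in $\tX$. By Proposition \ref{prop generic}, $\pi_X$ is generically finite and $\tX$ has pure dimension $\dim X$. Hence $\tX_h$ has dimension $N=\dim X-\dim\cH$.

By \eqref{star}, $\pi_h$ has property $(*)$. In particular it is surjective, so $X_h$ is irreducible of dimension at most $N$ by Lemma \ref{lem irreducible}. But $X_h$ is cut out of $X$ by $\dim\cH$ equations. It is therefore a complete intersection of dimension $N$, and $\tau$ is flat by the flatness criterion.

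Let $B\subseteq X_h$ be the set of points with more than one preimage. By $(*)$, the set $B$ is closed, $\pi_h$ is an isomorphism over its complement, and the fibers over $B$ have positive dimension. Since $\dim\tX_h=\dim X_h$, we have $B\neq X_h$. Since $\tX_h$ is irreducible, we get $\dim\pi_h^{-1}(B)\leqslant N-1$, so $B$ has codimension at least two. Serre's criterion shows that $X_h$ is normal, and $\pi_h$ is a resolution.

The symplectic form of the Nakajima variety $\tX_h$ gives a symplectic form on $X_h\setminus B$. As $B$ has codimension at least two, this extends to a closed two-form $\omega$ on the smooth locus of $X_h$. The zero locus of the top exterior power of $\omega$ is a divisor contained in $B$, hence empty. So $\omega$ is symplectic, and $\pi_h^*\omega$ extends to the symplectic form of $\tX_h$.
\end{proof}

\end{document}
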